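\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand\CC{\mathbb C}
\newcommand\SO{\mathrm{SO}}
\newcommand\SU{\mathrm{SU}}
\newcommand\End{\operatorname{End}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\hyp[5]{{}_{#1}F_{#2}\!\left(\begin{smallmatrix}#3\\ #4\end{smallmatrix};#5\right)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Spherical functions of the three-sphere]
{The Matrix Spherical Functions of the Three-Sphere\\ from a Single Matrix Entry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pacharoni, Tirao and Zurri\'an which
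describes the irreducible spherical functions of $(\SO(4),\SO(3))$, of every
$K$-type, by vectors of Gegenbauer polynomials. Only one matrix entry is
computed, the one at the highest weight vector, and Schur's lemma supplies the
others. No differential equation is used. The same entry turns out to be a
generating polynomial for the associated matrix polynomials
$\widetilde P_w=P_0^{-1}P_w$. This reduces the theorem on their degrees,
orthogonality and differential operators to Schur's orthogonality relations and
one scalar identity.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Cartan and Weyl, Gegenbauer polynomials have been understood
as the zonal spherical functions of spheres. When the trivial representation of
the isotropy group is replaced by an arbitrary irreducible one, spherical
functions become matrix valued \cite{T77,GV88}, and they lead to matrix
orthogonal polynomials that satisfy differential equations. The complex
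projective plane \cite{GPT02} has served as the model for this subject.

For $S^3=\SO(4)/\SO(3)$ the spherical functions of all $K$-types were determined
in Zurri\'an's thesis \cite[Chapter 3]{Z13} and in his paper with Pacharoni and
Tirao \cite{PTZ14}. The main theorem \cite[Teorema 3.39]{Z13} says that a
constant matrix of Hahn polynomials turns them into the vectors $P(u)$ with
entries
\[
p_j(u)=a_j\;\hyp21{j-n,\ n+j+2}{j+3/2}{\tfrac{1-u}2},\qquad 0\le j\le\ell,
\]
where the $a_j$ obey an explicit three-term recurrence. A companion theorem
\cite[Teorema 3.51]{Z13} builds from these vectors a sequence of matrix
orthogonal polynomials, which are eigenfunctions of symmetric operators of orders
two and one. We reprove both results in full, as Theorems \ref{main} and
\ref{sequence}. The later chapters of the thesis, on $S^n$ and on real
projective spaces, are not discussed here.

The original proof computes the radial parts of two Casimir operators and
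transforms them by three recurrences for Hahn polynomials. It then selects the
solutions that are regular at a singular point, shows that they are polynomials,
and counts them against the representations of $\SO(4)$. The companion theorem
needs in addition several contiguous relations and the matrix hypergeometric
equation. Koelink, van Pruijssen and Rom\'an \cite{KPR12,KPR13}, building on
Koornwinder \cite{K85}, independently obtained equivalent results. Their route
goes through Clebsch--Gordan sums, two differential operators, and an LDU
decomposition of the weight whose proof uses series up to ${}_7F_6$. That
decomposition also underlies the extension in \cite{KRR17}. The general theory of
\cite{HP16,PR14} produces matrix orthogonal polynomials for many pairs of rank
one. It yields the second order operator once the spherical functions of degree
zero are known, and for the present pair these are computed in \cite{PR16}.

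Our proof has no radial parts, no analysis of differential equations and no
transformation formulas for hypergeometric series. Its starting point is that a
spherical function is, up to an explicit factor, the image of a representation
$\pi_n$ of $\SU(2)$ under a \emph{constant} equivariant linear map $\Gamma$. Such
a map acts by a scalar on each irreducible component, and one matrix entry
suffices to find these scalars.

The tools are known, and only their assembly into a proof is offered as new. The
symbol in Section \ref{secP} is Berezin's \cite{B75}; see \cite{RS14}. The map
$\Gamma$ is the dual of an $\SU(2)$-covariant quantum channel \cite{AN13}, and
such channels have been studied by means of Schur's lemma and of symbols
\cite{CKJ19,H24,ARS24}. Lemma \ref{expansion} is the expansion of a rotation in
tensor operators and Proposition \ref{schur} is a Wigner--Eckart argument, both
familiar in angular momentum theory \cite{VMK88}; compare also \cite{BK92} and
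\cite[Section 2]{KPR13}. Racah polynomial formulas for the $a_j$ appear in
\cite{KPR13,PTZ14}, and the norms in Theorem \ref{sequence} in \cite{K85,KPR12}.
The polynomials $Z_r$ of Section \ref{secHyp} are multiples of Zernike's disk
polynomials, and Lemma \ref{zernike} collects classical facts about them.

Section \ref{secPre} fixes the notation and lists the standard results we quote.
In Section \ref{secP} we compute the function $P$, and in Section \ref{secMain}
we deduce the main theorem. Section \ref{secHyp} treats the polynomials
$\widetilde P_w$ and their differential equations, and Section \ref{secOP} their
orthogonality.

\section{Preliminaries}\label{secPre}

\subsection{The Groups $G$ and $K$}
Identify $S^3$ with $\SU(2)$ by
\[
(x_1,x_2,x_3,x_4)\longmapsto
\begin{pmatrix}x_4-ix_1&x_2-ix_3\\-x_2-ix_3&x_4+ix_1\end{pmatrix}.
\]
The north pole becomes $I$, and $(\sin\theta,0,0,\cos\theta)$ becomes
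$q_\theta=\diag(e^{-i\theta},e^{i\theta})$. The action $(x,y)\cdot q=yqx^{-1}$
identifies $G=\SO(4)$ with $(\SU(2)\times\SU(2))/\{\pm(I,I)\}$. The stabilizer
$K=\SO(3)$ of the north pole is the image of the diagonal. It acts by
conjugation, so each $K$-orbit contains exactly one $q_\theta$ with
$0\le\theta\le\pi$. We always write $u=\cos\theta$.

\subsection{Irreducible Representations and Spherical Functions}
Let $\pi_N$ be the $N$-th symmetric power of the defining representation of
$\SU(2)$. Its space $V_N$ consists of the homogeneous polynomials of degree $N$
in the basis vectors $e_1,e_2$ of $\CC^2$. An invariant inner product is obtained
by declaring the monomials orthogonal, with $\|e_1^ae_2^b\|^2=a!\,b!$. Matrices
refer to the orthonormal basis $v_r=e_1^{N-r}e_2^r/\sqrt{(N-r)!\,r!}$,
$0\le r\le N$. The irreducible representations of $K$ are the $\pi_\ell$ with
$\ell$ even, and we fix one of them.

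By the Clebsch--Gordan rule, the irreducible representations of $G$ that contain
$\pi_\ell$ are $(x,y)\mapsto\pi_m(x)\otimes\pi_n(y)$ with
\begin{equation}\label{param}
m=w+\ell-k,\qquad n=w+k,\qquad w\ge0,\quad 0\le k\le\ell,
\end{equation}
and each contains it once. The integers $m,n,w,k$ are related in this way
throughout. Let $\beta:V_\ell\to V_m\otimes V_n$ be a $K$-equivariant isometry,
and put
\[
\Phi_{w,k}(x,y)=\beta^*\bigl(\pi_m(x)\otimes\pi_n(y)\bigr)\beta .
\]

A spherical function of type $\pi_\ell$ is a continuous matrix valued function
$\Phi$ on $G$ with $\Phi(e)=I$ and
$\Phi(g)\Phi(g')=(\ell+1)\int_K\tr\pi_\ell(h^{-1})\,\Phi(ghg')\,dh$. It is
irreducible if its values have no common nontrivial invariant subspace. Like
\cite{Z13}, we start from the following general fact \cite[Section 3]{T77}: on a
compact group, the irreducible spherical functions of a given type are, up to
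equivalence, the compressions of the irreducible representations to their nonzero
isotypic components of that type. In our case these are the $\Phi_{w,k}$. They
are pairwise inequivalent, because their traces are nonzero matrix coefficients
of inequivalent representations. The problem is to compute them.

\subsection{The Function $H$}
Define
\[
\Gamma:\End(V_n)\to\End(V_\ell),\qquad \Gamma(A)=\beta^*(I\otimes A)\beta .
\]
This map intertwines the conjugation actions of $\SU(2)$. The equivariance of
$\beta$ gives
\begin{equation}\label{PhiH}
\Phi_{w,k}(x,y)=H(yx^{-1})\,\pi_\ell(x),\qquad\text{where }
H(q)=H_{w,k}(q)=\Gamma(\pi_n(q)),
\end{equation}
and
\begin{equation}\label{conj}
H(gqg^{-1})=\pi_\ell(g)H(q)\pi_\ell(g)^{-1}.
\end{equation}
Thus $H$ is the function $\Phi\,\Phi_\pi^{-1}$ of \cite{Z13}, whose auxiliary
function is $\Phi_\pi(x,y)=\pi_\ell(x)$.

Let $M$ be the subgroup of diagonal matrices in $\SU(2)$. An element of
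$\End(V_N)$ is diagonal exactly when it commutes with $\pi_N(M)$. Hence $\Gamma$
takes diagonal matrices to diagonal matrices, and $H(q_\theta)$ is diagonal. We
write $H(u)\in\CC^{\ell+1}$ for the column formed by its diagonal entries.

\subsection{Classical Formulas}
We write $(a)_d=a(a+1)\cdots(a+d-1)$. The only facts on special functions that we
use are the following; see \cite[Sections 15.4, 18.5 and 18.10]{NIST}. The
Chu--Vandermonde identity is
\begin{equation}\label{CV}
\sum_{r=0}^w\binom wr(a)_r(b)_{w-r}=(a+b)_w .
\end{equation}
The Legendre polynomials, orthogonal on $[-1,1]$, are
\begin{equation}\label{legendre}
L_j(t)=\frac1{2^jj!}\,\partial_t^{\,j}(t^2-1)^j
=\sum_{d=0}^j b_{j,d}\Bigl(\frac{1-t}2\Bigr)^d,\qquad
b_{j,d}=\frac{(-j)_d(j+1)_d}{(d!)^2}.
\end{equation}
Put $F_{n,j}(u)=\hyp21{j-n,\ n+j+2}{j+3/2}{\frac{1-u}2}$. For $j\le n$ this is
the Gegenbauer polynomial $C^{j+1}_{n-j}$, normalized to be $1$ at $u=1$, and it
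has the Laplace integral
\begin{equation}\label{laplace}
F_{n,j}(\cos\theta)=\int_{-1}^1(\cos\theta-it\sin\theta)^{n-j}\,d\omega_j(t).
\end{equation}
Here $\omega_j$ is the probability measure proportional to $(1-t^2)^j\,dt$.

We also use spherical harmonics on $S^2=\SU(2)/M$, with height function
$t(gM)=|g_{11}|^2-|g_{21}|^2$. The function $L_j(t)$ generates an irreducible
$\SU(2)$-module $\mathcal H_j$, which occurs exactly once in $C(S^2)$.

\section{The Function $P$}\label{secP}

For $0\le j\le N$ let $Q_j^N\in\End(V_N)$ be the diagonal matrix of Hahn
polynomials
\begin{equation}\label{hahn}
(Q_j^N)_{rr}=\hyp32{-j,\ -r,\ j+1}{1,\ -N}{1}
=\sum_{d=0}^j b_{j,d}\frac{(-r)_d}{(-N)_d}.
\end{equation}
As in \cite{Z13}, let $U$ be the square matrix with entries
$U_{rj}=(Q_j^\ell)_{rr}$, let $T(u)=\diag\bigl((1-u^2)^{j/2}\bigr)_{j=0}^\ell$,
and define $P=(p_0,\dots,p_\ell)^t$ on $(-1,1)$ by
\begin{equation}\label{HP}
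H(u)=U\,T(u)\,P(u).
\end{equation}
The next lemma shows in particular that the columns of $U$ are linearly
independent.

\subsection{Symbols}
The symbol of $A\in\End(V_N)$ is the function on $S^2$ given by
\[
\sigma_N(A)(gM)=\langle A\,\pi_N(g)v_0,\pi_N(g)v_0\rangle .
\]
Its value at the pole $t=1$ is the entry $A_{00}$.

\begin{lem}\label{symbol}
The map $\sigma_N$ is equivariant and injective. The symbol of a diagonal matrix
is a polynomial in $t$ of degree at most $N$, and
\[
\sigma_N(Q_j^N)=L_j(t),\qquad
\sigma_N(\pi_N(q_\theta))=(\cos\theta-it\sin\theta)^N .
\]
\end{lem}

\begin{proof}
Equivariance is clear. We have
$\pi_N(g)v_0=\sum_r\binom Nr^{1/2}g_{11}^{N-r}g_{21}^r\,v_r$. So $\sigma_N(A)$ is
a homogeneous polynomial in the unit vector $(g_{11},g_{21})$ and its conjugate,
whose coefficients are nonzero multiples of the entries of $A$. This proves
injectivity. If $A$ is diagonal and $s=|g_{21}|^2=(1-t)/2$, then
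\[
\sigma_N(A)=\sum_{r=0}^N\binom Nr s^r(1-s)^{N-r}A_{rr}.
\]
By the binomial theorem, this equals $(-N)_d\,s^d$ when $A_{rr}=(-r)_d$, so
\eqref{hahn} is sent to \eqref{legendre}. When $A_{rr}=e^{-i(N-2r)\theta}$ it
equals $\bigl((1-s)e^{-i\theta}+se^{i\theta}\bigr)^N$.
\end{proof}

For $j\ge0$ put
\[
c_j=\frac{(2i)^j(-n)_j\,j!}{(2j)!}.
\]
Note that $c_j=0$ if and only if $j>n$.

\begin{lem}\label{expansion}
We have $\pi_n(q_\theta)=\sum_{j=0}^n c_j\,F_{n,j}(u)\,\sin^j\!\theta\;Q_j^n$.
\end{lem}

\begin{proof}
The coefficient of $L_j$ in a polynomial $f$ is
$\frac{2^jj!}{(2j)!}\int f^{(j)}\,d\omega_j$. Indeed, $j$ integrations by parts
in $\int fL_j\,dt$ give this up to a constant, which is found by taking $f=L_j$.
For $f(t)=(\cos\theta-it\sin\theta)^n$ the coefficient is
$c_jF_{n,j}(u)\sin^j\theta$, by \eqref{laplace}. Hence both sides have the same
symbol.
\end{proof}

\subsection{The Highest Weight Entry}

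\begin{lem}\label{entry}
For every $A\in\End(V_n)$,
\begin{equation}\label{rho}
\Gamma(A)_{00}=\sum_{r=0}^w\rho_rA_{rr},\qquad
\rho_r=\binom wr\frac{(\ell-k+1)_r\,(k+1)_{w-r}}{(\ell+2)_w}.
\end{equation}
\end{lem}

\begin{proof}
Write the elements of $V_m\otimes V_n$ as polynomials in $e_1,e_2$ and a second
copy $f_1,f_2$ of these variables. Since $e_1f_2-e_2f_1$ is invariant,
\[
e_1^{\ell-k}f_1^k\,(e_1f_2-e_2f_1)^w
=\sum_{r=0}^w(-1)^{w-r}\binom wr\,e_1^{\ell-k+r}e_2^{w-r}\,f_1^{n-r}f_2^r
\]
is a highest weight vector of weight $\ell$. It is therefore a multiple of
$\beta v_0$. The monomials in $e_1,e_2$ on the right are mutually orthogonal. So
\eqref{rho} holds with $\rho_r$ equal to the squared norm of the $r$-th term
divided by that of the sum. The former is
$w!\,(\ell-k)!\,k!\,\binom wr(\ell-k+1)_r(k+1)_{w-r}$, and \eqref{CV} gives the
latter.
\end{proof}

Put
\[
\nu_d=\frac{(-w)_d\,(\ell-k+1)_d}{(-n)_d\,(\ell+2)_d}\quad(0\le d\le w),\qquad
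\nu_d=0\quad(d>w),
\]
and for every integer $j$ define
\begin{equation}\label{gamma}
\gamma_j=\sum_{d=0}^w b_{j,d}\,\nu_d .
\end{equation}

\begin{prop}\label{schur}
The function $P$ associated with $\Phi_{w,k}$ has entries
$p_j=c_j\gamma_jF_{n,j}$, $0\le j\le\ell$. In particular it is a polynomial.
\end{prop}

\begin{proof}
Let $j\le n$. By Lemma \ref{symbol}, $\sigma_\ell\circ\Gamma\circ\sigma_n^{-1}$
is a well defined equivariant map from $\mathcal H_j$ to $C(S^2)$. By Schur's
lemma it is multiplication by a scalar. Applying it to $L_j$ and evaluating at
the pole, where $L_j=1$, we see that the scalar is $\Gamma(Q_j^n)_{00}$.

To compute this entry, use $\binom wr(-r)_d=(-w)_d\binom{w-d}{r-d}$ and
\eqref{CV}. They give
\[
\sum_{r=0}^w\rho_r\,(-r)_d=\frac{(-w)_d\,(\ell-k+1)_d}{(\ell+2)_d}
\]
for $d\le w$, and both sides vanish for $d>w$. By \eqref{hahn} and \eqref{rho},
the scalar is $\gamma_j$.

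Thus the diagonal matrix $\Gamma(Q_j^n)$ has symbol $\gamma_jL_j(t)$. If
$j\le\ell$, it equals $\gamma_jQ_j^\ell$. If $j>\ell$, it is zero, because its
symbol has degree at most $\ell$. Applying $\Gamma$ to Lemma \ref{expansion}, we
get
\[
H(q_\theta)=\sum_{j=0}^{\min(n,\ell)}
c_j\gamma_j\,F_{n,j}(u)\,\sin^j\!\theta\;Q_j^\ell .
\]
This is \eqref{HP} with $p_j=c_j\gamma_jF_{n,j}$.
\end{proof}

\subsection{The Recurrence Relation}
The function $P$ is now known in closed form. It remains to check the recurrence
by which \cite{Z13} describes its coefficients. This is a case of the recurrence
for Racah polynomials, which we verify directly. Put
\[
\mu_w(k)=w(\tfrac\ell2-k)-k(\tfrac\ell2+1)=w(\ell-k+1)-\tfrac12n(\ell+2).
\]

\begin{lem}\label{recurrence}
The numbers $a_j=c_j\gamma_j$ satisfy $a_0=1$ and, for all $j\ge0$,
\begin{equation}\label{rec}
i\,\frac{j(\ell-j+1)(n-j+1)(n+j+1)}{2(2j-1)(2j+1)}\,a_{j-1}
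-\frac{j(j+1)}2\,a_j-i\,\frac{(j+1)(\ell+j+2)}2\,a_{j+1}=\mu\,a_j,
\end{equation}
where $\mu=\mu_w(k)$ and $a_{-1}=0$.
\end{lem}

\begin{proof}
For all $d\ge0$ we have
$(d+\ell+2)(d-n)\nu_{d+1}=(d-w)(d+\ell-k+1)\nu_d$. Multiplying by $b_{j,d}$ and
summing over $d$, we obtain
\begin{equation}\label{sum}
w(\ell-k+1)\gamma_j=\sum_{d\ge1}
\bigl[d(d+\ell+1-n)\,b_{j,d}-(d+\ell+1)(d-n-1)\,b_{j,d-1}\bigr]\nu_d .
\end{equation}
Define $A_j$ and $B_j$ by the polynomial identity in $d$
\begin{equation}\label{linear}
d(d+\ell+1)(d-n-1)-(d+\ell+1-n)(d+j)(d-j-1)=2A_j(d+j)+2B_j(d-j-1).
\end{equation}
This is possible because the terms in $d^3$ and $d^2$ cancel on the left. Setting
$d=j+1$, setting $d=-j$, and comparing the coefficients of $d$, we find
\[
A_j=\tfrac{(j+1)(\ell+j+2)(j-n)}{2(2j+1)},\qquad
B_j=-\tfrac{j(\ell-j+1)(n+j+1)}{2(2j+1)},\qquad
A_j+B_j=\tfrac{j(j+1)-n(\ell+2)}2 .
\]
For $d\ge1$ and $b=b_{j,d-1}/d^2$, the definition of $b_{j,d}$ gives
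\[
b_{j,d}=(d+j)(d-j-1)b,\quad b_{j+1,d}-b_{j,d}=-2d(d+j)b,\quad
b_{j-1,d}-b_{j,d}=-2d(d-j-1)b .
\]
So \eqref{linear}, multiplied by $-d\,b$, says that the bracket in \eqref{sum} is
$A_j(b_{j+1,d}-b_{j,d})+B_j(b_{j-1,d}-b_{j,d})$. This expression vanishes for
$d=0$. Hence the right side of \eqref{sum} is
$A_j(\gamma_{j+1}-\gamma_j)+B_j(\gamma_{j-1}-\gamma_j)$, that is,
\[
\mu_w(k)\,\gamma_j=B_j\gamma_{j-1}-\tfrac{j(j+1)}2\gamma_j+A_j\gamma_{j+1}.
\]
Now multiply by $c_j$ and use $(2j+1)c_{j+1}=i(j-n)c_j$ at the indices $j$ and
$j-1$ (for $j=0$ we have $B_0=0$).
\end{proof}

\section{From $P$ to $\Phi$}\label{secMain}

\begin{thm}\label{main}
The assignment $\Phi\mapsto P$ is a bijection from the classes of irreducible
spherical functions of $(\SO(4),\SO(3))$ of type $\pi_\ell$ onto the set of
vectors $P=(p_0,\dots,p_\ell)^t$ of the form
\[
p_j(u)=a_j\;\hyp21{j-n,\ n+j+2}{j+3/2}{\tfrac{1-u}2}.
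\]
Here $n\ge0$ and $0\le k\le\min(n,\ell)$ are integers, $a_0=1$, and the $a_j$
satisfy \eqref{rec} for $0\le j\le\ell-1$ with
\begin{equation}\label{mu}
\mu=-\tfrac\ell2\bigl(\tfrac\ell2+1\bigr)
+\bigl(n-k+\tfrac\ell2+1\bigr)\bigl(\tfrac\ell2-k\bigr).
\end{equation}
All these vectors are polynomials. The one with parameters $(n,k)$ corresponds to
$\Phi_{n-k,k}$, and its coefficients are $a_j=c_j\gamma_j$.
\end{thm}

\begin{proof}
Under $n=w+k$ the pairs $(w,k)$ of \eqref{param} correspond exactly to the pairs
$(n,k)$ of the statement, and \eqref{mu} equals $\mu_w(k)$. The coefficient of
$a_{j+1}$ in \eqref{rec} is never zero, so each pair $(n,k)$ defines a single
vector $P$. By Proposition \ref{schur} and Lemma \ref{recurrence}, it is the
polynomial associated with $\Phi_{w,k}$.

Conversely, $P$ determines $H(q_\theta)$ by \eqref{HP}, then $H$ on all of $S^3$
by \eqref{conj}, and finally $\Phi_{w,k}$ by \eqref{PhiH}. Hence the assignment
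is injective.
\end{proof}

\begin{remark}
Formula \eqref{mu} is the one derived in \cite{Z13} just before Teorema 3.39. In
the printed statement of that theorem, $k$ is replaced by $\ell-k$ in the formula
but not in the range. This is a misprint, which matters only when $n<\ell$. For
instance, $n=0$ gives $H=I$, which requires $\mu=0$.
\end{remark}

\section{Hypergeometrization}\label{secHyp}

Let $P_w(u)$ be the square matrix whose $k$-th column, $0\le k\le\ell$, is the
function $P$ of $\Phi_{w,k}$. For $w=0$ we have $n=k$ and $\gamma_j=1$. By
Proposition \ref{schur}, $P_0$ is upper triangular with nonzero constants on the
diagonal. Therefore
\[
\widetilde P_w=P_0^{-1}P_w
\]
is a matrix polynomial. We shall read it off from the entry $H(q)_{00}$.

\subsection{A Generating Polynomial}
For fixed $n$ and $0\le r\le n$ put
\begin{equation}\label{Z}
Z_r(z,\zeta)=\sum_{d=0}^{\min(r,n-r)}
\frac{(-1)^d\,(n-d)!}{d!\,(n-r-d)!\,(r-d)!}\;z^{n-r-d}\zeta^{r-d},
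\end{equation}
and $Z_{-1}=0$. Let $\mathcal N=z\partial_z+\zeta\partial_\zeta$.

\begin{lem}\label{zernike}
For $q\in\SU(2)$ we have $\pi_n(q)_{rr}=Z_r(q_{11},q_{22})$. Moreover,
\begin{gather}
\bigl(4\partial_z\partial_\zeta-\mathcal N(\mathcal N+2)\bigr)Z_r=-n(n+2)Z_r,
\label{Z1}\\
\partial_\zeta\bigl((1-z\zeta)\,\partial_zZ_r\bigr)=-(n-r)(r+1)Z_r,\qquad
\partial_\zeta Z_r=\partial_zZ_{r-1}.\label{Z2}
\end{gather}
\end{lem}

\begin{proof}
For a small $2\times2$ matrix $X$, the traces of its symmetric powers add up to
$1/\det(I-X)$. For $X=q\,\diag(x,y)$ this reads
\[
\sum_{n,r}\pi_n(q)_{rr}\,x^{n-r}y^r=\sum_{N\ge0}(xq_{11}+yq_{22}-xy)^N,
\]
and the multinomial theorem gives the first assertion.

Differentiating \eqref{Z} and shifting the index, we see that
$\partial_z\partial_\zeta Z_r$ is the sum \eqref{Z} with its $d$-th term
multiplied by $-d(n-d+1)$. So the left sides of \eqref{Z1} and of the first
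identity in \eqref{Z2} are the same sum with its $d$-th term multiplied,
respectively, by
\begin{align*}
-4d(n-d+1)-(n-2d)(n-2d+2)&=-n(n+2),\\
-d(n-d+1)-(n-r-d)(r-d+1)&=-(n-r)(r+1).
\end{align*}
The last identity in \eqref{Z2} holds term by term.
\end{proof}

\begin{prop}\label{generating}
The $k$-th column of $\widetilde P_w$ is given by
\begin{equation}\label{gen}
\sum_{j=0}^\ell\widetilde P_w(u)_{jk}\,z^j=\sum_{r=0}^w\rho_r\,Z_r(z,2u-z).
\end{equation}
In particular $\widetilde P_w$ has degree $w$, and its leading coefficient is
diagonal and nonsingular.
\end{prop}

\begin{proof}
Fix $u\in(-1,1)$. Multiplying $P_w=P_0\widetilde P_w$ on the left by $UT(u)$, we
obtain
\[
H_{w,k}(q)=\sum_{j=0}^\ell\widetilde P_w(u)_{jk}\,H_{0,j}(q)
\]
for $q=q_\theta$. By \eqref{conj} the same holds for every $q\in\SU(2)$ of trace
$2u$. Put $z=q_{11}$, so that $q_{22}=2u-z$, and take the $(0,0)$ entry. By
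Lemmas \ref{entry} and \ref{zernike}, $H_{w,k}(q)_{00}$ is the right side of
\eqref{gen}; as a special case, $H_{0,j}(q)_{00}=z^j$. This proves \eqref{gen}
for all $z$ on the segment from $e^{-i\theta}$ to $e^{i\theta}$, and hence
identically.

As a polynomial in $\zeta$, $Z_r$ has leading term $\binom nrz^{n-r}\zeta^r$.
Thus, as a polynomial in $u$, the right side of \eqref{gen} has leading term
$2^w\binom nw\rho_w\,z^ku^w$, and $\rho_w>0$.
\end{proof}

\subsection{The Operators $\widetilde D$ and $\widetilde E$}
Let $E_{jk}$ denote the matrix units, and put
\[
\Lambda_w=-\sum_{k=0}^\ell(w+k)(w+k+2)E_{kk},\qquad
M_w=\sum_{k=0}^\ell\mu_w(k)E_{kk}.
\]
The operators of \cite[Teorema 3.43]{Z13} are
\[
\widetilde DF=(1-u^2)F''+(S_1-uC)F'+\Lambda_0F,\qquad
\widetilde EF=(uR_2+R_1)F'+M_0F,
\]
where
\begin{align*}
C&=\sum_{j=0}^\ell(2j+3)E_{jj},& S_1&=\sum_{j=0}^{\ell-1}2(j+1)E_{j,j+1},\\
R_2&=\sum_{j=0}^\ell(\tfrac\ell2-j)E_{jj},&
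R_1&=\sum_{j=0}^{\ell-1}\bigl(\tfrac{j+1}2E_{j,j+1}-\tfrac{\ell-j}2E_{j+1,j}\bigr).
\end{align*}

\begin{prop}\label{eigen}
We have $\widetilde D\widetilde P_w=\widetilde P_w\Lambda_w$ and
$\widetilde E\widetilde P_w=\widetilde P_wM_w$.
\end{prop}

\begin{proof}
Identify a column $F(u)$ with the scalar function $\sum_jF_j(u)z^j$. The matrices
$\sum jE_{jj}$, $\sum(j+1)E_{j,j+1}$ and $\sum(\ell-j)E_{j+1,j}$ become
$z\partial_z$, $\partial_z$ and $z(\ell-z\partial_z)$. Consequently, with
$\mathcal N=u\partial_u+z\partial_z$,
\[
\widetilde D=\partial_u(\partial_u+2\partial_z)-\mathcal N(\mathcal N+2),\qquad
\widetilde E=\tfrac12\partial_u\circ(1-2uz+z^2)\partial_z
+\tfrac\ell2\bigl((u-z)\partial_u-z\partial_z\bigr).
\]
Pass to the variables $z$ and $\zeta=2u-z$. This replaces $\partial_u$ by
$2\partial_\zeta$, $\partial_z$ by $\partial_z-\partial_\zeta$, and $\mathcal N$
by $z\partial_z+\zeta\partial_\zeta$. We get
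\[
\widetilde D=4\partial_z\partial_\zeta-\mathcal N(\mathcal N+2),\qquad
\widetilde E=\partial_\zeta\circ(1-z\zeta)(\partial_z-\partial_\zeta)
+\tfrac\ell2(\zeta\partial_\zeta-z\partial_z).
\]
By \eqref{gen}, the $k$-th column of $\widetilde P_w$ is $f=\sum_r\rho_rZ_r$. So
\eqref{Z1} gives $\widetilde Df=-n(n+2)f$.

Since $(\zeta\partial_\zeta-z\partial_z)Z_r=(2r-n)Z_r$, the identities \eqref{Z2}
give
\[
\widetilde EZ_r=\varepsilon_rZ_r+r(n-r+1)Z_{r-1},\qquad
\varepsilon_r=\tfrac\ell2(2r-n)-(n-r)(r+1).
\]
Put $\rho_{w+1}=0$. From \eqref{rho}, for $0\le r\le w$,
\[
(r+1)(n-r)\rho_{r+1}=(w-r)(\ell-k+1+r)\rho_r=(\varepsilon_w-\varepsilon_r)\rho_r .
\]
Therefore $\widetilde Ef=\varepsilon_wf$, and $\varepsilon_w=\mu_w(k)$.
\end{proof}

\section{Orthogonal Polynomials}\label{secOP}

The weight of \cite{Z13} and its pairing are
\[
W(u)=\frac2\pi\sqrt{1-u^2}\;P_0(u)^*T(u)^*U^*U\,T(u)P_0(u),\qquad
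\langle F_1,F_2\rangle_W=\int_{-1}^1F_2^*\,W\,F_1\,du .
\]
The weight is continuous on $[-1,1]$. It is positive definite on $(-1,1)$,
because $U$, $T$ and $P_0$ are invertible there.

\begin{thm}\label{sequence}
The $\widetilde P_w$, $w\ge0$, form a sequence of matrix orthogonal polynomials
for $W$: each $\widetilde P_w$ has degree $w$ and nonsingular leading
coefficient, and
\[
\langle\widetilde P_w,\widetilde P_{w'}\rangle_W
=\delta_{ww'}\sum_{k=0}^\ell\frac{(\ell+1)^2}{(w+k+1)(w+\ell-k+1)}\,E_{kk}.
\]
The operators $\widetilde D$ and $\widetilde E$ are symmetric on polynomials with
respect to $W$, and
\[
\widetilde D\widetilde P_w=\widetilde P_w\Lambda_w,\qquad
\widetilde E\widetilde P_w=\widetilde P_wM_w .
\]
\end{thm}

\begin{proof}
After Propositions \ref{generating} and \ref{eigen}, only orthogonality and
symmetry remain. The $k$-th column of $UTP_0\widetilde P_w$ is $H_{w,k}(u)$.
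Under the normalized Haar measure of $S^3$, the height $u=\frac12\tr q$ has
density $\frac2\pi\sqrt{1-u^2}$. By \eqref{conj} and \eqref{PhiH}, the $(k',k)$
entry of $\langle\widetilde P_w,\widetilde P_{w'}\rangle_W$ is therefore
\[
\int_{\SU(2)}\tr\bigl(H_{w',k'}^*H_{w,k}\bigr)\,dq
=\int_G\tr\bigl(\Phi_{w',k'}^*\Phi_{w,k}\bigr)\,dg
=\delta_{ww'}\,\delta_{kk'}\,\frac{(\ell+1)^2}{(m+1)(n+1)},
\]
the last step being Schur's orthogonality relations.

It follows that the columns of all the $\widetilde P_w$ form an orthogonal basis
of the space of $\CC^{\ell+1}$-valued polynomials. They are eigenvectors of
$\widetilde D$ and $\widetilde E$ with real eigenvalues, so both operators are
symmetric.
\end{proof}

\begin{remark}
The parity of $\ell$ served only to descend to $\SO(4)$. Both theorems hold, with
the same proofs, for $\SU(2)\times\SU(2)$ and its diagonal subgroup and for every
integer $\ell\ge0$.
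\end{remark}

\end{document}
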